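\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cc}{{\bf C}}
\newcommand{\nn}{{\bf N}}
\newcommand{\ov}{\overline}
\newcommand{\pd}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[The $\db$-equation on variable domains]{A short proof of regularity for the $\db$-equation on variable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gong and Kim solved the $\db$-equation on families of domains in $\cc^n$ without losing regularity in the parameter. Their solutions gain half a derivative up to a strictly pseudoconvex boundary, and one derivative inside pseudoconvex domains. We give a short proof of both results. The first comes from one integral estimate for a cut-off kernel, and the second from a series of weighted $L^2$ solutions on fixed domains.
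\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation $\db u^t=f^t$ on domains $D^t\subset\cc^n$ that move with a parameter $t\in[0,1]$. As in Gong--Kim~\cite{GK18}, we call $\{D^t\}$ a \emph{continuous family} if its total space $\cD=\bigcup_tD^t\times\{t\}$ is open in $\cc^n\times[0,1]$. A family $\{f^t\}$ is identified with the function, or form, $f(z,t)=f^t(z)$ on $\cD$.

We recall the function spaces. Let $x\in{\bf R}^{2n}$ be the real coordinates of $z$, let $\nn=\{0,1,\dots\}$ and $\ov\nn=\nn\cup\{\infty\}$, and let $0\le\alpha<1$. Consider the condition that $\pd_x^L\pd_t^if$ be continuous on $\cD$ and $\alpha$-H\"older in $x$, uniformly on compact subsets. The space $C_*^{\ell+\alpha,j}(\cD)$ is defined by imposing it for $|L|\le\ell$, $i\le j$. For $k\ge j$, the space $C^{k+\alpha,j}(\cD)$ is defined by imposing it for $|L|+i\le k$, $i\le j$. If the latter derivatives extend continuously to $\ov\cD$, with $\alpha$-H\"older norms on $\ov{D^t}$ bounded in $t$, we write $f\in C^{k+\alpha,j}(\ov\cD)$. Forms are treated coefficientwise, and $\db$ is taken in the sense of distributions.

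The family has \emph{$C^{k,j}$ boundary} if $\cD$ is bounded and there is a function $r$ of class $C^{k,j}$ near $\ov\cD$ such that each $r^t$ is a defining function. This means that $D^t=\{r^t<0\}$, $\pd D^t=\{r^t=0\}$, and $\nabla r^t\ne0$ on $\pd D^t$.

The following is the main theorem of \cite{GK18}.

\begin{thm}\label{main}
Let $1\le q\le n$, $0<\alpha<1$, and $k,\ell,j\in\ov\nn$ with $k\ge j$. Let $\{D^t\}$ be a continuous family of non-empty domains in $\cc^n$, and let $f^t$ be $\db$-closed $(0,q)$-forms on $D^t$.
\begin{enumerate}
\item[(i)] Suppose that the family has $C^{k+2,j}$ boundary and that every $D^t$ is strictly pseudoconvex. If $f\in C^{k+1,j}(\ov\cD)$, then $\db u^t=f^t$ has a solution $u\in C^{k+3/2,j}(\ov\cD)$.
\item[(ii)] Suppose that there is a continuous function $\varphi$ on $\cD$ such that every $\varphi^t$ is plurisubharmonic and every set $\{\varphi\le c\}$ is compact. If $f\in C_*^{\ell+\alpha,j}(\cD)$ $($resp.\ $C^{k+\alpha,j}(\cD))$, then $\db u^t=f^t$ has a solution $u\in C_*^{\ell+1+\alpha,j}(\cD)$ $($resp.\ $C^{k+1+\alpha,j}(\cD))$.
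\end{enumerate}
\end{thm}

For a single domain, (i) is due to Siu~\cite{Si74} when $q=1$ and to Lieb--Range~\cite{LR80} in general. The boundary hypothesis was later weakened by Gong~\cite{Go19}, Shi--Yao~\cite{SY} and Yao~\cite{Ya}. Dependence on a parameter was studied by Greene--Krantz~\cite{GK82}, Diederich--Ohsawa~\cite{DO91} and Jurchescu~\cite{Ju94}. More recently, Simon~\cite{Si19} obtained continuous dependence for forms given on slightly larger domains. Forstneri\v c~\cite{Fo} treated families of open Riemann surfaces, and Forstneri\v c--Sigur{\dh}ard\'ottir~\cite{FS} treated continuous families of Stein structures; both obtain global solutions from approximation theorems with parameters. Upadrashta~\cite{Up} proved smooth dependence for $\db$-Neumann problems under a uniform compactness estimate. We know of no proof of the full Theorem~\ref{main} outside \cite{GK18}.

In \cite{GK18}, part (i) is first proved for convex domains by repeated integration by parts. The general case then requires either Grauert bumps or global Henkin--Ram\'irez functions depending on $t$. Part (ii) rests on an Oka--Weil theorem with a parameter, which is derived from Henkin--Ram\'irez functions, Hefer decompositions and a Morse-theoretic continuation.

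Our proof uses none of these constructions. For (i), we cut off the kernel of the Levi polynomial near the diagonal. The resulting error is a smooth closed form on a larger domain that does not depend on $t$. In the main term a derivative in $t$ costs no more than a derivative in $z$, so one estimate handles all derivatives. For (ii), we put a large weight into the $L^2$ solution operator. Successive corrections then form a convergent series, by the same argument for every $q$. The results we quote are H\"ormander's $L^2$ theorem, interior Schauder estimates, the Bochner--Martinelli--Koppelman formula and Seeley's reflection coefficients. No boundary estimate for $\db$ is assumed, even on a fixed domain.

The individual devices have precedents, and our contribution is the way they are combined. Freezing the domain and patching in $t$ is taken from \cite{GK18}. Applying the kernels to an extension of $f$ is due to Lieb--Range~\cite{LR80}, and playing the vanishing of its $\db$ against the singularity of the kernel is familiar from \cite{Go19,SY}. Parametrices built from the Levi polynomial are classical; see Range~\cite[Ch.~V]{Ra86}, and compare the local parametrices in \cite{Ya}. The large weight comes from the $L^2$ proof of the Oka--Weil theorem; see \cite[\S4.3]{Ho90} and \cite[\S5]{FFW}.

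Section~\ref{s2} contains three lemmas on H\"older families. Parts (i) and (ii) are proved in sections~\ref{s3} and~\ref{s4}, which are independent of each other.

\section{H\"older families and the equation on a fixed domain}\label{s2}

This section collects the real-variable facts that we need and solves the equation on a domain that does not move. Throughout, $I$ is a compact interval which is a neighborhood of a given point $t_0$ in $[0,1]$, and $\cD_I=\cD\cap(\cc^n\times I)$. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the space variables and of $t$.

\begin{lemma}\label{ext}
Let $m\ge\max(1,j)$, and let $\{D^t\}$ have $C^{m,j}$ boundary. Then each $f\in C^{m,j}(\ov\cD)$ has an extension $F\in C^{m,j}(\cc^n\times[0,1])$.
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $f$ is supported near a point of $\{r=0\}$ at which, say, $\pd r/\pd x_{2n}\neq0$. The map $(x,t)\mapsto(x',r(x,t),t)$, where $x'=(x_1,\dots,x_{2n-1})$, and its local inverse are of class $C^{m,j}$. Composition with either map preserves this class. Indeed, under the chain rule a $t$-derivative stays a $t$-derivative or becomes an $x$-derivative, and this respects the conditions $|L|+i\le m$, $i\le j$.

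We may therefore assume that $\cD=\{x_{2n}<0\}$. By Seeley~\cite{Se64}, there are real numbers $a_\mu$, $\mu\in\nn$, with $\sum|a_\mu|2^{\mu p}<\infty$ and $\sum a_\mu(-2^\mu)^p=1$ for all $p\in\nn$. For $s>0$ put $F(x',s,t)=\sum a_\mu f(x',-2^\mu s,t)$. The series can be differentiated term by term, and the derivatives of $F$ and $f$ agree at $s=0$.
\end{proof}

Next is the Hardy--Littlewood lemma, with a parameter.

\begin{lemma}\label{HL}
Let $\{D^t\}$ have $C^{1,0}$ boundary. If $G\in C^{1,0}(\cD)$ and $|\nabla_xG^t|\lesssim\dist(x,\pd D^t)^{-1/2}$, then $G\in C^{1/2,0}(\ov\cD)$.
\end{lemma}

\begin{proof}
Since $\ov\cD$ is compact, it is enough to work near a point $(x_0,t_0)$ of $\{r=0\}$. After a rotation, $D^t$ is given there by $x_{2n}<\gamma^t(x')$ with $|\nabla\gamma^t|\le1$. Join two points $x,y\in D^t$ with $|x-y|=s$ by three segments: down by $3s$, across, and up by $3s$. Integrating the gradient bound along this path gives $|G^t(x)-G^t(y)|\lesssim s^{1/2}$. Now take $y\in D^{t_0}$ arbitrarily close to $x_0$. Since $G^t(y)$ is continuous in $t$, the last estimate shows that $G$ has a limit at $(x_0,t_0)$.
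\end{proof}

We now state two classical theorems. Let $\Om\subset\cc^n$ be a bounded open set.

\smallskip
(H) \emph{H\"ormander's theorem} \cite[Thm.~2.2.3]{Ho65}. Let $\Om$ be pseudoconvex, and let $\psi$ be smooth and plurisubharmonic near $\ov\Om$. Every $\db$-closed $(0,q)$-form $f\in L^2(\Om)$, $q\ge1$, equals $\db u$ for some $u$ with
\begin{equation}\label{hor}
\int_\Om|u|^2e^{-\psi}\le C_\Om\int_\Om|f|^2e^{-\psi},
\end{equation}
where $C_\Om$ does not depend on $\psi$.

\smallskip
(S) \emph{Interior Schauder estimates} \cite[Ch.~13, \S8; Ch.~14, \S4]{Ta}. Let $P$ be a first-order elliptic system with smooth coefficients on $\Om$. Let $V\Subset V'\Subset\Om$ be balls, $m\in\nn$ and $0<\alpha<1$. If $u\in L^2(\Om)$ and $Pu\in C^{m+\alpha}(\ov{V'})$, then $u\in C^{m+1+\alpha}(\ov V)$ and
\[
\|u\|_{C^{m+1+\alpha}(\ov V)}\le C\bigl(\|Pu\|_{C^{m+\alpha}(\ov{V'})}+\|u\|_{L^2(\Om)}\bigr).
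\]

Let $T_\psi f$ be the solution in (H) of least weighted norm. To treat the two cases of Theorem~\ref{main}(ii) together, fix $0<\alpha<1$ and put $\ell_i=\ell$ (resp.\ $\ell_i=k-i$). Let $X$ be the class of $f$ such that $\pd_t^if\in C_*^{\ell_i+\alpha,0}$ for all $i\le j$, and define $X^+$ in the same way with $\ell_i+1$. These are the classes of the data and of the solutions in (ii). Note that $\db X^+\subset X$.

\begin{lemma}\label{fixed}
Let $\Om$ and $\psi$ be as in {\rm(H)}. Let $f$ be a family of $\db$-closed $(0,q)$-forms of class $X$ near $\ov\Om\times I$ in $\cc^n\times I$. Then $u^t=T_\psi f^t$ defines an element of $X^+(\Om\times I)$, and $\pd_t^iu^t=T_\psi\pd_t^if^t$ for $i\le j$. The coefficients of $u^t$ are harmonic on any open set on which $\psi$ and $f^t$ vanish.
\end{lemma}

\begin{proof}
The form $T_\psi f^t$ is the unique solution orthogonal to $\ker\db$ in $L^2(\Om,e^{-\psi})$. Hence $T_\psi$ is linear and bounded, and $\vartheta(e^{-\psi}T_\psi f^t)=0$, where $\vartheta$ is the formal adjoint of $\db$. Thus $PT_\psi$ is the identity on closed forms, where $P=\db+e^\psi\vartheta e^{-\psi}$ acts on the sum of the $(0,p)$-forms of all degrees. This operator differs from $\db+\vartheta$ by a term of order zero, and $(\db+\vartheta)^2$ is a non-zero multiple of the Laplacian. So $P$ is elliptic, and the last assertion follows as well.

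The map $t\mapsto f^t$ is of class $C^j$ with values in the Hilbert space of closed $L^2$ forms. Therefore $t\mapsto u^t$ is of class $C^j$ in $L^2$, with derivatives $u_i^t=T_\psi\pd_t^if^t$. By (S), the $u_i^t$ are bounded in $C^{m+1+\alpha}(\ov V)$ for each ball $V\Subset\Om$ and each finite $m\le\ell_i$. They are continuous in $t$ in $L^2$, hence also in $C^{m+1}(\ov V)$ by the Arzel\`a--Ascoli theorem. The identity $u_{i-1}^{t'}-u_{i-1}^t=\int_t^{t'}u_i^s\,ds$ now holds pointwise, so $u_i=\pd_t^iu$.
\end{proof}

\section{Boundary regularity by a cut-off kernel}\label{s3}

In this section we prove Theorem~\ref{main}(i). Since $\db$ commutes with multiplication by functions of $t$, solutions that are local in $t$ can be patched by a partition of unity on $[0,1]$. So we fix $t_0$, write $D=D^{t_0}$, and shrink $I$ finitely many times as needed. By compactness, for small $I$ all the domains $D^t$, $t\in I$, contain a given compact subset of $D$, and their closures lie in a given neighborhood of $\ov D$. Thus we may assume that $r$ is defined near $\ov U\times I$ for a bounded open set $U$ containing every $\ov{D^t}$. On this set $|r^t|$ is comparable to $\dist(\cdot,\pd D^t)$.

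Replacing $r$ by $e^{Cr}-1$ with $C$ large, we make $r^{t_0}$ strictly plurisubharmonic near $\pd D$. Choose smooth functions $p_{\mu\nu}$ on $\cc^n$ that are uniformly close on $\pd D$ to $\pd^2r^{t_0}/\pd\zeta_\mu\pd\zeta_\nu$. Put $w=\zeta-z$ and
\[
W_\mu=\frac{\pd r^t}{\pd\zeta_\mu}(\zeta)-\frac12\sum_\nu p_{\mu\nu}(\zeta)w_\nu,\qquad \Phi=W\cdot w=\sum_\mu W_\mu w_\mu .
\]
By Taylor's formula, uniformly in $t$ and in $\zeta$ near $\pd D$,
\[
2\RE\Phi=r^t(\zeta)-r^t(z)+\sum r^t_{\zeta_\mu\ov\zeta_\nu}w_\mu\ov w_\nu+\RE\sum(r^t_{\zeta_\mu\zeta_\nu}-p_{\mu\nu})w_\mu w_\nu+o(|w|^2).
\]
Hence there are $c,\delta>0$ and a neighborhood $N\Subset U$ of $\pd D$ such that, for $\zeta\in N$, $|w|\le\delta$ and $t\in I$, we have $z\in U$ and
\begin{equation}\label{levi}
|\nabla r^t(z)|\ge c,\qquad 2\RE\Phi\ge r^t(\zeta)-r^t(z)+c|w|^2.
\end{equation}

Extend $f$ by Lemma~\ref{ext}, and multiply the extension by a function in $C_0^\infty(D\cup N)$ that equals $1$ near $\ov D$. Call the result $F$, and let $g=\db F\in C^{k,j}$. For small $I$ we have
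\[
F^t=f^t\ \text{ on } D^t,\qquad \supp g^t\subset N\setminus D^t .
\]

We next introduce the kernels, omitting $t$ from the notation. On forms in $(z,\zeta)$, the operator $\db$ acts in both variables. Set
\begin{gather*}
\om_0=\frac1{2\pi\sqrt{-1}}\,\frac{\ov w\cdot d\zeta}{|w|^2},\qquad
\om_1=\frac1{2\pi\sqrt{-1}}\,\frac{W\cdot d\zeta}{\Phi},\qquad \sigma_\nu=\db\om_\nu,\\
B=\om_0\wedge\sigma_0^{n-1},\qquad K=\om_0\wedge\om_1\wedge\sum_{a+b=n-2}\sigma_0^a\wedge\sigma_1^b .
\end{gather*}
The symbol $\int$ denotes integration over $\zeta\in\cc^n$ of the component of bidegree $(n,n)$ in $\zeta$. By Stokes' theorem it commutes with $\db$ on forms with compact support in $\zeta$. The Bochner--Martinelli--Koppelman formula \cite[\S11.1]{CS01}, valid for compactly supported $C^1$ forms, reads
\begin{equation}\label{bmk}
F=\db\int B\wedge F+\int B\wedge g .
\end{equation}
If $n=1$, then $g=0$ and all terms containing $g$ drop out. So in Lemma~\ref{kop} and Proposition~\ref{est} we take $n\ge2$.

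\begin{lemma}\label{kop}
With $g=g^t(\zeta)$, we have $\db(B\wedge g)=0$ where $w\ne0$, and $\db(K\wedge g)=B\wedge g$ where $\zeta\in N$ and $\Phi\ne0$.
\end{lemma}

\begin{proof}
This is Koppelman's computation. Approximating $r^t$ in $C^2$ and $F^t$ in $C^1$, we may assume that they are smooth. Contraction with $2\pi\sqrt{-1}\sum w_\mu\pd/\pd\zeta_\mu$ sends $\om_0,\om_1$ to $1$, and it sends $\sigma_0,\sigma_1$ to $0$ because it anticommutes with $\db$. For $a+b=n-1$, the forms $\om_0\wedge\sigma_0^n$ and $\om_0\wedge\om_1\wedge\sigma_0^a\wedge\sigma_1^b$ vanish, as they have $n+1$ factors $d\zeta_\mu$. Contracting them gives $\db B=\sigma_0^n=0$ and $(\om_1-\om_0)\wedge\sigma_0^a\wedge\sigma_1^b=0$. Consequently
\[
\db K=(\om_1\wedge\sigma_0-\om_0\wedge\sigma_1)\wedge\sum_{a+b=n-2}\sigma_0^a\wedge\sigma_1^b=B-\om_0\wedge\sigma_1^{n-1}.
\]
Since $W$ is holomorphic in $z$, the form $\sigma_1^{n-1}\wedge g$ has $n+q$ factors $d\ov\zeta_\mu$ and so vanishes. The lemma follows because $\db g=0$.
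\end{proof}

Let $\chi=\chi(w)$ be smooth, equal to $1$ for $|w|\le\delta/2$, and supported in $|w|<\delta$. Define
\[
v=\int\chi K\wedge g,\qquad h=\int\bigl((1-\chi)B-\db\chi\wedge K\bigr)\wedge g .
\]

\begin{prop}\label{par}
For small $I$ there is a bounded pseudoconvex open set $\Om$, containing $\ov{D^t}$ for all $t\in I$, such that $h$ is $\db$-closed and of class $C_*^{\infty,j}$ near $\ov\Om\times I$. Moreover,
\begin{equation}\label{dec}
f^t=\db\Bigl(\int B\wedge F^t+v^t\Bigr)+h^t\quad\text{on } D^t.
\end{equation}
\end{prop}

\begin{proof}
Take $0<\eta<c\delta^2/8$ so small that $\Om=\{z\in U\colon r^{t_0}(z)<\eta\}$ is strictly pseudoconvex and relatively compact in $U$. For $t$ in a small $I$ we have $\ov{D^t}\subset\Om$, and $r^t<2\eta$ on a fixed neighborhood $\Om'$ of $\ov\Om$. If $z\in\Om'$, $\zeta\in N\setminus D^t$ and $\delta/2\le|w|\le\delta$, then \eqref{levi} gives
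\[
2\RE\Phi\ge c\delta^2/4-2\eta>0 .
\]
So the integrand of $h$ has no singularity for $z\in\Om'$, and it is smooth in $z$. It depends on $t$ only through $g$ and the first two derivatives of $r$ in $\zeta$. These have $j$ continuous $t$-derivatives, since $j\le k$. Hence $h\in C_*^{\infty,j}(\Om'\times I)$. By Lemma~\ref{kop}, $\db$ of the integrand is $-\db\chi\wedge B\wedge g+\db\chi\wedge B\wedge g=0$. Thus $\db h=0$.

For $z\in D^t$, \eqref{levi} shows that $\Phi\ne0$ on the whole support of $\chi g$. Lemma~\ref{kop} then gives
\[
B\wedge g=\db(\chi K\wedge g)+\bigl((1-\chi)B-\db\chi\wedge K\bigr)\wedge g .
\]
Integrating in $\zeta$ and using \eqref{bmk}, we obtain \eqref{dec}.
\end{proof}

\begin{prop}\label{est}
The form $v$ belongs to $C^{k+3/2,j}(\ov{\cD_I})$.
\end{prop}

\begin{proof}
We may assume that $k$ and $j$ are finite, since the infinite cases follow by applying the finite ones to the same $v$. Let $z\in D^t$, $d=-r^t(z)$, $\zeta\in N\setminus D^t$ and $|w|\le\delta$. By \eqref{levi},
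\begin{equation}\label{size}
d+r^t(\zeta)+|w|^2\lesssim|\Phi|\lesssim|w|\lesssim1 .
\end{equation}
In particular the integrand of $v$ is non-singular for $(z,t)\in\cD_I$. We may differentiate under the integral sign, and $v\in C_*^{\infty,j}(\cD_I)$. Below, $i\le j$.

The form $\pd_t^ig^t$ is bounded in $C^{k-i}$, and it vanishes on $D^t$ because $\cD$ is open. So Taylor's formula and \eqref{size} give
\begin{equation}\label{gest}
|\pd_t^ig^t(\zeta)|\lesssim r^t(\zeta)^{k-i}\lesssim|\Phi|^{k-i}.
\end{equation}

Since $\om_1\wedge\sigma_1^b=(2\pi\sqrt{-1}\,\Phi)^{-b-1}\,W\cdot d\zeta\wedge(\db(W\cdot d\zeta))^b$, each coefficient of $\chi K$ is a finite sum of terms
\[
A\,H(w)\,\Phi^{-m},\qquad 1\le m\le n-1 .
\]
Here $H$ is smooth away from $0$ and homogeneous of degree $2m+1-2n$, and $A$ is $\chi$ times a polynomial in $W$ and $\pd W/\pd\ov\zeta$. Each derivative $\pd_x^L\pd_t^i$ of $A$ and of $\Phi$ is bounded. By \eqref{size}, such a term is $O(|\Phi|^{-1}|w|^{3-2n})$, and each differentiation in $x$ or $t$ costs at most a factor $|\Phi|^{-1}$. That is,
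\[
|\pd_x^L\pd_t^i(\chi K)|\lesssim|\Phi|^{-1-|L|-i}|w|^{3-2n}.
\]
Together with \eqref{gest} and the Leibniz rule, this yields for $|L|+i\le k+2$
\[
|\pd_x^L\pd_t^i(\chi K\wedge g)|\lesssim|\Phi|^{k-1-|L|-i}|w|^{3-2n}\lesssim|\Phi|^{-3}|w|^{3-2n}.
\]

To integrate this bound, fix $(z,t)$ and choose unitary coordinates $w=(w_1,w')$ in which $r^t_z(z)\cdot w$ is a multiple of $w_1$. We have $\Phi=r^t_z(z)\cdot w+O(|w|^2)$ and $|\nabla r^t(z)|\ge c$. So \eqref{size} gives $|\Phi|\gtrsim d+|w_1|+|w'|^2$. Using polar coordinates first in $w_1$ and then in $w'$, we find
\[
|\pd_x^L\pd_t^iv|\lesssim\int_{\cc^{n-1}}\int_{\cc}\frac{dV(w_1)\,dV(w')}{(d+|w_1|+|w'|^2)^3\,|w'|^{2n-3}}
=C\int_0^\infty\frac{ds}{d+s^2}\lesssim d^{-1/2}
\]
for $|L|+i\le k+2$. Lemma~\ref{HL} on $\cD_I$ now applies to every $G=\pd_x^L\pd_t^iv$ with $|L|+i\le k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(i)}]
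Let $T_0$ be the unweighted solution operator on the set $\Om$ of Proposition~\ref{par}. By \eqref{dec},
\[
u^t=\int B\wedge F^t+v^t+T_0h^t
\]
solves $\db u^t=f^t$ on $D^t$ for $t\in I$. The first term is a convolution of $F^t$ with kernels that are smooth away from $0$ and homogeneous of degree $1-2n$. All derivatives can be put on $F$, and such a convolution maps bounded functions supported in a fixed ball boundedly into $C^{1/2}$. So the first term lies in $C^{k+3/2,j}(\ov{\cD_I})$. The second does too, by Proposition~\ref{est}. The third lies in $C_*^{\infty,j}(\Om\times I)$ by Lemma~\ref{fixed}, and $\ov{\cD_I}$ is a compact subset of $\Om\times I$. A partition of unity in $t$ completes the proof.
\end{proof}

\section{Interior regularity by weights}\label{s4}

In this section we prove Theorem~\ref{main}(ii). The function $\varphi$ is bounded below, so we may assume that $\varphi\ge0$. For an integer $m$, let $\cE_m=\{\varphi<m\}$, with slices $E_m^t$. These open sets exhaust $\cD$, and $\cE_0$ is empty. The next proposition solves the equation one level further, with a solution that is small on the lower levels.

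\begin{prop}\label{step}
Let $m\in\nn$, and let $f\in X(\cD)$ be a family of $\db$-closed $(0,q)$-forms that vanishes on $\cE_m$. Then there is $v\in X^+(\cD)$ such that
\begin{enumerate}
\item[(a)] $\db v=f$ on $\cE_{m+1}$;
\item[(b)] on $\cE_{m-4}$, the form $v$ is harmonic in $z$ and $|\pd_t^iv|\le2^{-m}$ for $i\le\min(j,m)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $t_0$ and put $\phi=\varphi^{t_0}$. The open set $\Om=\{\phi<m+3\}$ is relatively compact in $D^{t_0}$. It is pseudoconvex, being exhausted by $(m+3-\phi)^{-1}$; it may be empty or disconnected. For small $I$ we have $\ov\Om\times I\subset\cD$ and, for $t\in I$,
\begin{equation}\label{incl}
E^t_{m+1}\subset\{\phi<m+2\},\qquad E^t_{m-4}\subset\{\phi<m-3\},\qquad\{\phi\le m-1\}\subset E^t_m .
\end{equation}
The first two inclusions hold because the sets $\{\varphi\le c\}$ are compact. The third holds because $\{\phi\le m-1\}$ is compact and $\cE_m$ is open.

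Mollify $\max\{0,4(\phi-m)+6\}$ with a sufficiently small radius. This gives a smooth plurisubharmonic function $\psi$ near $\ov\Om$ with
\[
\psi=0\ \text{ on } V=\{\phi<m-2\},\qquad \psi\ge1\ \text{ on }\Om\cap\{\phi\ge m-1\}.
\]
Choose $\kappa\in C_0^\infty(\Om)$ equal to $1$ on $\{\phi\le m+2\}$, and for $\lambda>0$ set
\[
v_\lambda^t=\kappa\,T_{\lambda\psi}f^t,\qquad t\in I.
\]
By Lemma~\ref{fixed} and \eqref{incl}, $v_\lambda$ belongs to $X^+(\cc^n\times I)$, satisfies (a) for $t\in I$, and is harmonic in $z$ on $V$. By the third inclusion in \eqref{incl}, $\psi\ge1$ wherever $\pd_t^if^t\neq0$ in $\Om$. Hence \eqref{hor} gives, for $i\le j$,
\[
\int_V|\pd_t^iv_\lambda^t|^2\le C_\Om\int_\Om|\pd_t^if^t|^2e^{-\lambda\psi}\le C_\Om\,e^{-\lambda}\int_\Om|\pd_t^if^t|^2 .
\]
The forms $\pd_t^iv_\lambda^t$ are also harmonic on $V$. By the mean value property they tend to $0$ as $\lambda\to\infty$, uniformly on $\{\phi\le m-3\}\times I$. By \eqref{incl}, this set contains the part of $\cE_{m-4}$ over $I$.

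Cover $[0,1]$ by the relative interiors of finitely many such intervals $I_\nu$, with associated forms $v_{\nu,\lambda}$. Fix a subordinate smooth partition of unity $\{\theta_\nu\}$. Then $v=\sum\theta_\nu(t)v_{\nu,\lambda}$ lies in $X^+(\cD)$, satisfies (a), and is harmonic in $z$ on $\cE_{m-4}$. Since the $\theta_\nu$ do not depend on $\lambda$, the bound in (b) holds for $\lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,{\rm(ii)}]
Start with $f_0=f$, which vanishes on the empty set $\cE_0$. Given a closed $f_m\in X(\cD)$ that vanishes on $\cE_m$, let $v_m$ be the form provided by Proposition~\ref{step}. Then $f_{m+1}=f_m-\db v_m$ is closed, lies in $X(\cD)$, and vanishes on $\cE_{m+1}$. We claim that
\[
u=\sum_{m=0}^\infty v_m
\]
is the required solution.

Fix $p$. On $\cE_p$, the terms with $m\ge p+4$ are harmonic in $z$. By (b), their sum converges uniformly there, together with each $t$-derivative of order $i\le j$. By the interior estimates for harmonic functions, all $x$-derivatives of these series converge locally uniformly as well. So this tail lies in $C_*^{\infty,j}(\cE_p)$. The remaining finitely many terms lie in $X^+$, and hence $u\in X^+(\cD)$. Finally, $\db(v_0+\dots+v_{m-1})=f-f_m$ equals $f$ on $\cE_p$ once $m\ge p$. Therefore $\db u=f$.
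\end{proof}

\end{document}
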